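\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Mc}{\mathcal M}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\LL}{\operatorname{LL}}
\newcommand{\supP}{\sup_{P\in\Pc}}
\newcommand{\oP}{\bar o_{\Pc}}
\newcommand{\Xt}{\widetilde X}

\title{Distribution-uniform strong laws at every rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

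\begin{document}
\maketitle

\begin{abstract}
Waudby-Smith, Larsson, and Ramdas characterized the families of i.i.d.\ laws over which the strong law holds uniformly with normalization $n^{1/q}$, $0<q<2$. We give a necessary and sufficient condition for every nondecreasing, diverging normalization, and for independent summands that need not be identically distributed or have any moments. It follows from a two-sided nonasymptotic bound with numerical constants. For i.i.d.\ summands and normalizations of at least polynomial growth, we also find the best uniform constant. In particular, the upper half of the law of the iterated logarithm is uniform exactly when the variances are bounded, so that uniform integrability is not needed at $q=2$. Finally, for $0<q\le2$ we determine, up to a factor $1+o(1)$, the largest probability with which a random walk with a given $q$th moment bound can cross a given boundary. At $q=2$ this gives a uniform version of the Kolmogorov--Erd\H{o}s--Feller integral test, together with its exact rate.
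\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Wald asked when the strong law of large numbers (SLLN) holds uniformly over a family $\Pc$ of distributions, and in 1951 Chung \cite{Chung} showed that uniform integrability is enough. More than seventy years later, Waudby-Smith, Larsson, and Ramdas \cite{WLR} extended this to the Marcinkiewicz--Zygmund rates and proved the converse. In their notation, $Z_n=\oP(b_n)$ means that
\[
\lim_{m\to\infty}\supP P\Big(\sup_{k\ge m}\frac{|Z_k|}{b_k}>\eps\Big)=0\qquad\text{for every }\eps>0 .
\]
With $S_n=X_1+\dots+X_n$, their main result reads as follows.

\begin{theorem*}[Waudby-Smith, Larsson, and Ramdas \cite{WLR}]
Let $0<q<2$ and let $X_1,X_2,\dots$ be i.i.d.\ copies of $X$ under each $P\in\Pc$. Put $\mu_P=\E_PX$ if $q\ge1$ and $\mu_P=0$ if $q<1$. Then $S_n-n\mu_P=\oP(n^{1/q})$ if and only if $|X-\mu_P|^q$ is uniformly integrable over $\Pc$.
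\end{theorem*}

The same paper gives a sufficient moment condition for non-identically distributed summands. Ruf and Waudby-Smith \cite{RW} later derived the sufficiency half of the theorem, for $1\le q<2$, from explicit upper bounds on the crossing probability; see also the earlier maximal inequality discussed in \cite[Remark 3]{WLR}. They also proved a uniform upper law of the iterated logarithm (LIL) when $X^2$ is uniformly integrable. Uniform Gaussian approximations under higher moments appear in \cite{WLR2}. These results leave four questions open.
\begin{enumerate}[(i)]
\item For an arbitrary sequence $b_n\nearrow\infty$ and arbitrary independent summands, which conditions on the individual laws are \emph{equivalent} to a uniform SLLN?
\item Is there a bound on the crossing probability that is matched by a lower bound for \emph{every} distribution?
\item What replaces uniform integrability at and near $q=2$, and what is the best uniform constant there?
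\item If only a moment bound is known, which boundaries are uniformly valid, and how large can the crossing probability be?
\end{enumerate}
Theorem~\ref{thm:general} answers (i) and (ii), Theorem~\ref{thm:iid} and Corollary~\ref{cor:lil} answer (iii), and Theorem~\ref{thm:worst} answers (iv).

\begin{remark}[On the pointwise literature]
For a single $P$, criteria for the SLLN in terms of the individual laws are due to Nagaev \cite{Nagaev} and Martikainen \cite{Mart79}. Theorem~\ref{thm:general} is a nonasymptotic and uniform result of that kind. Its proof uses classical blocking and the stopping-time iteration of Hoffmann-J{\o}rgensen \cite{HJ}. Two-sided estimates for a single sum were developed in \cite{HMS,KN}. The series in Theorem~\ref{thm:iid} is that of Einmahl and Li \cite[Theorem 3]{EL}, who build on \cite{Mart84}. They treat one mean-zero law, with $b_n/\sqrt n\nearrow\infty$ and $b_n$ growing at most linearly. The pointwise forms of Theorem~\ref{thm:iid}(iii) and Corollary~\ref{cor:lil}(i) go back to Feller \cite{Feller46} and to \cite[Theorem 2]{EL}. Our contribution is the uniform characterizations, the two-sided crossing bound, and the worst-case asymptotics.
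\end{remark}

The next definition lets us treat strong laws and iterated logarithm laws together.

\begin{definition}[Uniform upper limit]
Fix a positive sequence $b_n\nearrow\infty$. A \emph{centering} is an array $d=(d_n(P))_{n\ge1,P\in\Pc}$ of real numbers. Put
\[
\pi_m(\alpha;d)=P\Big(\sup_{k\ge m}\frac{|S_k-d_k|}{b_k}>\alpha\Big),\qquad
\Lambda(d)=\inf\Big\{\alpha>0:\lim_{m\to\infty}\supP\pi_m(\alpha;d)=0\Big\},
\]
with $\inf\emptyset=\infty$. We call $\Lambda(d)$ the \emph{uniform upper limit}.
\end{definition}

Thus $S_n-d_n=\oP(b_n)$ if and only if $\Lambda(d)=0$. Call two centerings \emph{equivalent} if $\supP|d_n-d_n'|/b_n\to0$. Equivalent centerings have the same uniform upper limit, and any two centerings with $\Lambda=0$ are equivalent.

\subsection{Notation and conventions}
\begin{itemize}
\item The $X_i$ are real and independent under every $P\in\Pc$. Dependence on $P$ is usually suppressed, and in the i.i.d.\ case we drop the index $i$.
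\item We fix a median of each $X_i$ and put $Y_i=X_i-\med X_i$. We write $\Xt_i=X_i-X_i'$, where $(X_i')$ is an independent copy of $(X_i)$.
\item The map $\tau_t(y)=(-t)\vee(y\wedge t)$ clips $y$ at level $t$. The \emph{canonical centering} is
\[
c_n=\sum_{i=1}^n\big(\med X_i+\E\,\tau_{b_n}(Y_i)\big).
\]
\item A variable $Z\ge0$ is $\Pc$-UI if $\supP\E[Z\1\{Z>x\}]\to0$ as $x\to\infty$.
\item $W$ is a standard Brownian motion, $\LL t=\log\log(t\vee e^e)$, and $f(u)=ue^{-u^2/2}/\sqrt{2\pi}$.
\item The constant $C$ may change from line to line and may depend on fixed parameters. It never depends on $P$ or on a time index.
\end{itemize}

\subsection{Outline and summary of contributions}
\begin{itemize}
\item Section~\ref{sec:main} states the three main theorems and sketches their proofs.
\item Section~\ref{sec:app} applies them to variance estimation and to confidence sequences.
\item Section~\ref{sec:tools} collects the inequalities we need, including the results quoted from the literature.
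\item Section~\ref{sec:proofs} contains the full proofs.
\end{itemize}

\section{Uniform strong laws with general normalization}\label{sec:main}

We start with the general case. For a finite set $I$ of indices and $t>0$, let
\[
\Psi(I,t)=\sum_{i\in I}P(|\Xt_i|>t)+\inf_{\lambda\ge0}e^{-3\lambda t}\prod_{i\in I}\E\exp\big(\lambda\Xt_i\1\{|\Xt_i|\le t\}\big).
\]
Each term and each factor involves the law of just one summand, and $\Psi(\emptyset,t)=0$. Given $m$, split the positive integers into the finite intervals
\[
I_0=\{i:b_i<2b_m\},\qquad I_j=\{i:2^jb_m\le b_i<2^{j+1}b_m\}\quad(j\ge1),
\]
and put
\[
R_m(\eps)=\sum_{j\ge0}\Psi(I_j,\eps2^jb_m).
\]

\begin{theorem}[The uniform strong law for independent summands]\label{thm:general}
Let the $X_i$ be independent, let $b_n\nearrow\infty$ be any positive sequence, and let $\mu_k$ be a median of $S_k$.
\begin{enumerate}[(i)]
\item For every $P$, every $m\ge1$, and every $\eps>0$,
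\[
\frac{1\wedge R_m(6\eps)}{76}\ \le\ P\Big(\sup_{k\ge m}\frac{|S_k-\mu_k|}{b_k}>\eps\Big)\ \le\ 4R_m(\eps/6).
\]
The lower bound remains true with any centering in place of $\mu$.
\item We have $S_n-d_n=\oP(b_n)$ if and only if $d$ is equivalent to $c$ and
\begin{equation}\label{eq:R}
\lim_{m\to\infty}\supP R_m(\eps)=0\qquad\text{for every }\eps>0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof outline]
After symmetrization, a crossing is equivalent, up to constants, to a large increment on one of the independent blocks $I_j$. Lemma~\ref{lem:block} bounds the probability of such an increment from both sides by $\Psi$. Placing all indices up to $m$ in $I_0$ accounts for the early summands, which cannot be discarded when $P$ varies. Details are in Section~\ref{sec:pf1}.
\end{proof}

For i.i.d.\ summands the criterion simplifies, and the constant can be found exactly, as soon as $b_n$ grows at least polynomially. By this we mean that for some $\kappa,\gamma>0$,
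\begin{equation}\label{eq:growth}
b_n/b_k\ge\kappa(n/k)^\gamma\qquad\text{whenever }n\ge k .
\end{equation}
No upper bound on the growth is imposed. Let $N(y)=\#\{k:b_k<|y|\}$, a generalized inverse of $b$, and consider the condition
\begin{equation}\label{eq:U}
N(Y)\text{ is $\Pc$-UI},\qquad\text{or equivalently}\qquad\lim_{m\to\infty}\supP\sum_{k\ge m}P(|Y|>b_k)=0 .
\end{equation}
The two forms agree because the sum equals $\E(N(Y)-m+1)_+$. Put $v_n=\Var\tau_{b_n}(Y)$ and
\[
G_m(\alpha)=\sum_{n\ge m}\frac1n\exp\Big(-\frac{\alpha^2b_n^2}{2nv_n}\Big),\qquad
\alpha_0=\inf\Big\{\alpha>0:\lim_{m\to\infty}\supP G_m(\alpha)=0\Big\}.
\]
Terms with $v_n=0$ are read as zero.

\begin{theorem}[The exact uniform upper limit]\label{thm:iid}
Let the $X_i$ be i.i.d.\ and let $b_n\nearrow\infty$ satisfy \eqref{eq:growth}.
\begin{enumerate}[(i)]
\item If \eqref{eq:U} fails, then $\Lambda(d)=\infty$ for every centering $d$.
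\item If \eqref{eq:U} holds, then $\Lambda(c)=\alpha_0$, and $\Lambda(d)\ge\alpha_0$ for every centering $d$.
\item If \eqref{eq:U} holds and $\gamma>1/2$, then $\alpha_0=0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof outline]
Independence of the single terms gives (i). For (ii), we clip at $b_n$ and replace the walk near time $n$ by a Brownian motion of variance $v_n$. Under \eqref{eq:U}, the errors form a series whose tails vanish uniformly. The same series dominates $G_m$ when $\gamma>1/2$. Details are in Section~\ref{sec:pf2}.
\end{proof}

\begin{remark}[On the Marcinkiewicz--Zygmund case]
Take $b_n=n^{1/q}$ with $q<2$. Then \eqref{eq:U} says that $|Y|^q$ is $\Pc$-UI. For $q\ge1$, we have $|\E X-\med X|\le\E|Y|\le\E|X-\E X|$, so this is the same as $|X-\E X|^q$ being $\Pc$-UI. Moreover $|c_n-n\E X|\le b_n\E[|Y|^q\1\{|Y|^q>n\}]$. For $q<1$, Lemma~\ref{lem:h} with $p=1$ shows that $c_n$ is equivalent to $n\med X$, which is equivalent to $0$ exactly when the medians are bounded. Theorem~\ref{thm:iid} therefore contains the theorem of \cite{WLR}. It also shows that when uniform integrability of $|Y|^q$ fails, no centering makes the sums even uniformly bounded at this rate.
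\end{remark}

Near $\sqrt n$, the constant $\alpha_0$ has a closed form.

\begin{corollary}[Uniform laws of the iterated logarithm]\label{cor:lil}
Let the $X_i$ be i.i.d.
\begin{enumerate}[(i)]
\item Let $b_n=\sqrt{n\ell_n}$, where $\ell_n>0$ is nondecreasing and $\ell_n/(\log n)^r$ is eventually nonincreasing for some $r>0$. Under \eqref{eq:U},
\[
\Lambda(c)^2=\limsup_{n\to\infty}\ \supP\frac{2v_n\LL n}{\ell_n}.
\]
\item Let $b_n=\sqrt{2n\LL n}$ and $\bar\sigma^2=\supP\Var_PX\in[0,\infty]$. Then $\min_d\Lambda(d)=\bar\sigma$. If $\bar\sigma<\infty$, the minimum is attained at $d_n=n\E_PX$.
\end{enumerate}
\end{corollary}

Part (ii) removes the uniform integrability hypothesis from the uniform LIL of \cite[Section 3]{RW} and supplies the converse. It also shows that $q=2$ differs from $q<2$, where a bounded $q$th moment is not enough.

\begin{remark}[On the growth condition]\label{rem:example}
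Theorem~\ref{thm:iid} is false without \eqref{eq:growth}, even for a single $P$. Let $n_j=2^{j^2}$ and $K_j=(\log j)^{2/3}$. For $j\ge3$, let $X$ take each of the values $\pm n_j$ with probability $1/(2n_j)$, and let $X=0$ otherwise. Set $b_n=K_jn_j$ for $n_{j-1}<n\le n_j$ and $j\ge3$, and $b_n=1$ for $n\le n_2$. Then $c_n=0$, and $\sum_nP(|X|>\eps b_n)<\infty$ for every $\eps>0$. On the $j$th block $v_n\le3n_j$, so for large $j$ this block contributes at most $\exp(-\alpha^2K_j^2/6)$ to $G_1(\alpha)$. Hence $\alpha_0=0$.

Now let $r_j=\lceil(\log j)^{3/4}\rceil$. Ask that exactly $r_j$ summands of the $j$th block have modulus $n_j$, that these are all positive, and that the others have a nonnegative sum. This gives
\[
P(S_{n_j}-S_{n_{j-1}}\ge r_jn_j)\ge\frac{4^{-r_j}}{C\,r_j!}=j^{-o(1)}.
\]
Since $r_j/K_j\to\infty$, the second Borel--Cantelli lemma gives $\limsup|S_n|/b_n=\infty$ almost surely. For general $b_n$, a Gaussian series therefore cannot replace the transforms in Theorem~\ref{thm:general}.
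\end{remark}

We turn to question (iv). For $0<q\le2$, let $\Mc_q$ be the family of all i.i.d.\ laws with $\E|X|^q\le1$ and, if $q\ge1$, with $\E X=0$.

\begin{theorem}[The worst-case crossing probability]\label{thm:worst}
Fix $0<q\le2$. For an integer $m\ge1$ and a nondecreasing function $g:[1,\infty)\to(0,\infty)$, put
\[
Q=\frac1{g(m)^q}\quad\text{if }q<2,\qquad\quad
Q=\frac1{g(m)^2}+\frac1{\sqrt{2\pi}}\int_m^\infty g(t)e^{-g(t)^2/2}\,\frac{dt}t\quad\text{if }q=2 .
\]
Then, as $Q\to0$, uniformly in $m$ and $g$,
\begin{equation}\label{eq:worst}
\sup_{P\in\Mc_q}P\big(|S_k|\ge k^{1/q}g(k)\text{ for some }k\ge m\big)=(1+o(1))\,Q .
\end{equation}
The law with mass $1/(2b^q)$ at each of $\pm b$, where $b=m^{1/q}g(m)$, and the remaining mass at $0$ attains this asymptotic value.
\end{theorem}

\begin{proof}[Proof outline]
The term $g(m)^{-q}$ is the cost of one summand that nearly crosses the boundary by itself. Crossings that need several large summands have smaller order. When $q=2$, the small summands can also cross in the manner of Brownian motion, which produces the integral. The three-point law achieves both effects: it makes a single jump by time $m$ with probability about $g(m)^{-2}$, and on longer time scales it behaves like a standard Brownian motion. Details are in Section~\ref{sec:pf3}.
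\end{proof}

Suppose $g(t)\to\infty$. For $q<2$, the left side of \eqref{eq:worst} always vanishes as $m\to\infty$. For $q=2$, it vanishes \emph{if and only if} the integral converges. Indeed, if the integral diverges, the standard Gaussian walk crosses infinitely often by the classical integral test \cite{Feller43}. So every such boundary that is eventually respected by the Gaussian walk is respected uniformly over all of $\Mc_2$.

For example, the boundary $\alpha\sqrt{2k\LL k}$ with $\alpha>1$ has worst-case crossing probability asymptotic to $1/(2\alpha^2\LL m)$. If $g(t)^2=2\LL t+a\log\LL t$ with $a>3$, that probability is asymptotic to
\[
\frac1{2\LL m}+\frac{2}{(a-3)\sqrt\pi}\,(\LL m)^{(3-a)/2}.
\]
The Brownian term dominates for $a<5$, and the single jump dominates for $a>5$.

\section{Applications to uniform estimation}\label{sec:app}

In this section the $X_i$ are i.i.d.\ with mean $\mu_P$ and variance $\sigma_P^2$. We write $\bar X_n=S_n/n$ and $\hat\sigma_n^2=n^{-1}\sum_{i\le n}(X_i-\bar X_n)^2$.

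\subsection{Variance estimation at the optimal rate}

Polynomial rates for $\hat\sigma_n^2$ were obtained in \cite{WLR} under uniformly integrable moments of order below four. At order four we get the exact rate and constant from boundedness alone.

\begin{corollary}
Suppose $\supP\E(X-\mu_P)^4<\infty$, and let $s^2=\supP\Var[(X-\mu_P)^2]$. Then
\[
\lim_{m\to\infty}\supP P\Big(\sup_{k\ge m}\sqrt{\frac{k}{2\LL k}}\;|\hat\sigma_k^2-\sigma_P^2|>\alpha\Big)=0
\]
holds for every $\alpha>s$ and fails for every $\alpha<s$.
\end{corollary}

\begin{proof}
We have $\hat\sigma_k^2-\sigma_P^2=k^{-1}\sum_{i\le k}[(X_i-\mu_P)^2-\sigma_P^2]-(\bar X_k-\mu_P)^2$. By Corollary~\ref{cor:lil}(ii), the last term is at most $C\LL k/k$ for all $k\ge m$, with probability tending to one uniformly. It is therefore negligible. Now apply the same corollary to $(X-\mu_P)^2$.
\end{proof}

\subsection{A time-uniform Chebyshev inequality}

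At a fixed sample size, Chebyshev's inequality gives the interval $\bar X_k\pm u\sigma/\sqrt k$ an error probability of at most $u^{-2}$. The same error level holds to first order for all sample sizes at once, provided the interval is widened when the LIL forces it.

\begin{corollary}
Fix $s>1$ and $\sigma>0$. As $u\to\infty$,
\[
\sup_{P:\,\sigma_P\le\sigma}P\Big(|\bar X_k-\mu_P|\ge\frac{\sigma}{\sqrt k}\max\big\{u,\sqrt{2s\LL k}\big\}\text{ for some }k\ge1\Big)=\frac{1+o(1)}{u^2}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:worst} with $q=2$, $m=1$, and $g(t)=u\vee\sqrt{2s\LL t}$. For $1<s'<s$ we have $f(g(t))\le Ce^{-u^2/C}e^{-s'\LL t}$. The integral in $Q$ is therefore $O(e^{-u^2/C})$.
\end{proof}

\section{Inequalities for sums and for Brownian motion}\label{sec:tools}

\subsection{A two-sided bound for one block}

\begin{lemma}\label{lem:block}
Let $I=\{1,\dots,n\}$ and $t>0$. Put $D_k=\sum_{i\le k}\Xt_i$ and $T_k=\sum_{i\le k}\Xt_i\1\{|\Xt_i|\le t\}$. Then
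\begin{enumerate}[(i)]
\item both $P(\max_{k\le n}|T_k|>3t)$ and $P(\max_{k\le n}|D_k|>3t)$ are at most $2\Psi(I,t)$;
\item $1\wedge\Psi(I,t)\le19\,P(|D_n|>t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Doob's inequality for $e^{\pm\lambda T_k}$ bounds the first probability in (i) by twice the infimum in $\Psi$. The paths $D$ and $T$ differ with probability at most the sum in $\Psi$. This proves (i).

For (ii), let $p$ be any number with $P(|D_n|>t)\le p\le1/8$ and $p>0$. It suffices to show $\Psi(I,t)\le19p$. L\'evy's inequality gives $P(\max_i|\Xt_i|>t)\le2p$, so by independence
\[
\sum_iP(|\Xt_i|>t)\le-\log(1-2p)\le3p .
\]
Fix $k$, and reverse the sign of every summand except those with $i>k$ and $|\Xt_i|\le t$. This preserves the joint law and turns $D_n$ into $2(T_n-T_k)-D_n$. Hence $P(|T_n-T_k|>t)\le2p$, and L\'evy's inequality gives
\[
P\Big(\max_{k<l\le n}|T_l-T_k|>t\Big)\le4p .
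\]
Let $k_0=0$, and let $k_{r+1}$ be the first $l\in(k_r,n]$ with $|T_l-T_{k_r}|>t$, if there is one. Let $\nu$ be the last $r$ for which $k_r$ exists. Conditioning on these stopping times in turn shows $P(\nu\ge r)\le(4p)^r$. The steps of $T$ are bounded by $t$, so $|T_n|\le(2\nu+1)t$. Choose $\lambda\ge0$ with $e^{2\lambda t}=1/(8p)$. Then
\[
e^{-3\lambda t}\,\E e^{\lambda T_n}\le8p\,\E(8p)^{-\nu}\le8p\sum_{r\ge0}2^{-r}=16p .\qedhere
\]
\end{proof}

\subsection{Three results from the literature}

\paragraph{Sakhanenko's coupling} (\cite{Sakh}; see also \cite[Theorem 1]{GZ}). Let $p>2$, and let $Z_1,\dots,Z_n$ be i.i.d.\ and centered, with variance $v$. They can be constructed together with a Brownian motion $W$ so that
\begin{equation}\label{eq:sakh}
\E\max_{k\le n}|Z_1+\dots+Z_k-\sqrt v\,W_k|^p\le C_p\,n\,\E|Z_1|^p ,
\end{equation}
where $C_p$ depends only on $p$.

\paragraph{Bennett's inequality} (\cite{Bennett}, combined with Doob's inequality). Let $Z_1,\dots,Z_n$ be independent and centered, with $|Z_i|\le a$ and total variance at most $V$. For $s>0$,
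\begin{equation}\label{eq:bennett}
P\Big(\max_{k\le n}|Z_1+\dots+Z_k|\ge s\Big)\le2\Big(\frac{eV}{as}\Big)^{s/a}.
\end{equation}

\paragraph{Pickands' asymptotics} (\cite{Pickands}; \cite[Theorem 12.2.9]{LLR}). For fixed $\theta>1$, as $x\to\infty$,
\begin{equation}\label{eq:pick}
\Gamma_\theta(x):=P\Big(\sup_{1\le t\le\theta}\frac{|W_t|}{\sqrt t}\ge x\Big)=(1+o(1))\,f(x)\log\theta .
\end{equation}
The cited theorem applies to the stationary process $e^{-s/2}W_{e^s}$, whose covariance is $e^{-|s|/2}$, and gives half of this value for each sign. Reaching both $x$ and $-x$ has probability at most $e^{-(1+o(1))x^2}$ by Borell's inequality, so the two halves add.

\subsection{Brownian crossings on separated blocks}

\begin{lemma}\label{lem:bm}
Fix $\theta\in(1,2)$ and let $n_j=2^jm$. Let $(y_j)_{j\in\mathcal G}$ be nondecreasing, where $\mathcal G\subset\{0,1,\dots\}$, and suppose $y_j\ge y$ for all $j\in\mathcal G$. Put $\Sigma=\sum_{j\in\mathcal G}f(y_j)$ and
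\[
F_j=\{|W_t|\ge y_j\sqrt t\text{ for some }t\in[n_j,\theta n_j]\}.
\]
Then $P(\bigcup_{j\in\mathcal G}F_j)\ge(1-o(1))\,\Sigma\log\theta$ as $y\to\infty$ and $\Sigma\to0$, uniformly in $m$, $\mathcal G$, and $(y_j)$.
\end{lemma}

\begin{proof}
Let $F_j'=F_j\cap\{|W_{\theta n_j}|\le y_j\sqrt{\theta n_j}\}$. The part removed has probability at most $2f(y_j)/y_j^2$. By scaling and \eqref{eq:pick}, $P(F_j')=(1+o(1))f(y_j)\log\theta$.

Let $i<j$ and $z=y_j(1-\sqrt{\theta2^{i-j}})$. On $F_i'\cap F_j$, we have $|W_t-W_{\theta n_i}|\ge z\sqrt t$ for some $t\in[n_j,\theta n_j]$. This last event is independent of $F_i'$. Given that it occurs, $W_{\theta n_i}$ has the same sign as the increment at the first such $t$ with probability $1/2$. Hence $P(F_j\mid F_i')\le2\Gamma_\theta(z)$.

If $2^{j-i}\ge y_j^4$, then $z\ge y_j-2/y_j$, and this bound is at most $Cf(y_j)$. Otherwise $y_j\ge y\vee2^{(j-i)/4}$, and we use $z\ge(1-\sqrt{\theta/2})y_j$. Together these give
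\[
\sum_{j\in\mathcal G,\,j>i}P(F_j\mid F_i')\le C\Sigma+C\sum_{l\ge1}\exp\big(-(y\vee2^{l/4})^2/C\big)=o(1).
\]
Bonferroni's inequality for the events $F_j'$ finishes the proof.
\end{proof}

\section{Proof details for the main results}\label{sec:proofs}

We repeatedly use that independent events $E_j$ satisfy $\sum_jP(E_j)\le-\log(1-P(\bigcup_jE_j))$.

\subsection{Proof details for Theorem~\ref*{thm:general}}\label{sec:pf1}

Write $\widetilde S_k=\sum_{i\le k}\Xt_i$.

\paragraph{The upper bound in (i).} Suppose that, for every $j$, the partial sums of the $\Xt_i$ within $I_j$ are bounded in modulus by $3\eps2^jb_m$. If $k\ge m$ and $k\in I_j$, then $b_k\ge2^jb_m$, so $|\widetilde S_k|\le3\eps2^{j+1}b_m\le6\eps b_k$. By Lemma~\ref{lem:block}(i),
\[
P\Big(\sup_{k\ge m}|\widetilde S_k|/b_k>6\eps\Big)\le2R_m(\eps).
\]
At the first $k\ge m$ with $|S_k-\mu_k|>6\eps b_k$, the independent copy $S_k'$ lies on the other side of $\mu_k$, or equals it, with conditional probability at least $1/2$. Thus $\pi_m(6\eps;\mu)\le4R_m(\eps)$.

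\paragraph{The lower bound in (i).} Let $\pi=\pi_m(\eps;d)$. With probability at least $1-2\pi$, we have $|\widetilde S_k|\le2\eps b_k$ for all $k\ge m$. Since $m\in I_0$, on this event
\[
\Big|\sum_{i\in I_j}\Xt_i\Big|\le2\eps(2^{j+1}+2^j)b_m=6\eps2^jb_m\qquad\text{for all }j .
\]
Let $p_j$ be the probability that the $j$th of these inequalities fails. By independence, $1-\exp(-\sum_jp_j)\le2\pi$, and hence $1\wedge\sum_jp_j\le4\pi$. Lemma~\ref{lem:block}(ii) gives $1\wedge R_m(6\eps)\le1\wedge19\sum_jp_j\le76\pi$.

\paragraph{Part (ii).} By (i), condition \eqref{eq:R} is necessary for $\Lambda(d)=0$ and sufficient for $\Lambda(\mu)=0$. It remains to show that \eqref{eq:R} makes $\mu$ and $c$ equivalent.

Fix $\eps\in(0,1)$ and take $m=n$, so that $I_0\supset\{1,\dots,n\}$. Let $t=\eps b_n$ and $\Psi=\Psi(I_0,t)$. Then $\Psi\to0$ uniformly in $P$. Since $P(|Y_i|>t)\le2P(|\Xt_i|>t)$, outside an event of probability $2\Psi$ we have
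\[
S_n-c_n=\sum_{i\le n}\big(\tau_{b_n}(Y_i)-\E\tau_{b_n}(Y_i)\big).
\]
Kolmogorov's converse inequality says that a sum $T$ of independent centered variables bounded by $t$ satisfies $P(\max_k|T_k|\le x)\le(x+t)^2/\Var T$. Take $x=3t$. Once $\Psi\le1/4$, Lemma~\ref{lem:block}(i) then yields $\sum_{i\in I_0}\E[\Xt_i^2\1\{|\Xt_i|\le t\}]\le32t^2$. Therefore
\[
\sum_{i\le n}\Var\tau_{b_n}(Y_i)\le\frac12\sum_{i\le n}\E[\Xt_i^2\wedge4b_n^2]\le(16\eps^2+2\Psi)b_n^2 .
\]
As $\eps$ is arbitrary, Chebyshev's inequality shows that $(S_n-c_n)/b_n\to0$ in probability, uniformly in $P$. The medians $(\mu_n-c_n)/b_n$ then vanish uniformly as well. \qed

\subsection{Proof details for Theorem~\ref*{thm:iid} and Corollary~\ref*{cor:lil}}\label{sec:pf2}

\begin{lemma}\label{lem:h}
Assume \eqref{eq:growth} and \eqref{eq:U}. Let $p>1/\gamma$ and $h_n=\E[1\wedge|Y/b_n|^p]$. Then $\supP\sum_{n\ge m}h_n\to0$ as $m\to\infty$, and $\supP nh_n\to0$ as $n\to\infty$.
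\end{lemma}

\begin{proof}
Let $M=N(Y)+1$ and $s=\gamma p>1$. Since $|Y|\le b_M$, condition \eqref{eq:growth} gives $1\wedge|Y/b_n|^p\le C(1\wedge(M/n)^s)$. The sum of the right side over $n\ge m$ is at most $CM(1\wedge(M/m)^{s-1})$. Hence
\[
\sum_{n\ge m}h_n\le Cm^{(1-s)/2}\,\E M+C\,\E[M\1\{M>\sqrt m\}],
\]
which vanishes uniformly. The second claim follows because $h_n$ is nonincreasing.
\end{proof}

\paragraph{Part (i).} Suppose $\Lambda(d)<\alpha<\infty$, and write $\pi_m=\pi_m(\alpha;d)$. With probability at least $1-\pi_m$, we have $|X_k-(d_k-d_{k-1})|\le2\alpha b_k$ for all $k>m$. Thus
\[
\sum_{k>m}P\big(|X-(d_k-d_{k-1})|>2\alpha b_k\big)\le-\log(1-\pi_m).
\]
Once the right side is below $1/2$, each $d_k-d_{k-1}$ with $k>m$ lies within $2\alpha b_k$ of $\med X$. So $\sum_{k>m}P(|Y|>4\alpha b_k)\le-\log(1-\pi_m)$. Choose an integer $L$ with $\kappa L^\gamma\ge4\alpha$. Then $b_n\ge4\alpha b_k$ for $n\ge Lk$, and
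\[
\sum_{n\ge L(m+1)}P(|Y|>b_n)\le-L\log(1-\pi_m).
\]
This proves \eqref{eq:U}.

\paragraph{Part (ii): $\Lambda(c)\le\alpha_0$.} Fix $p>2\vee(1/\gamma)$, $\alpha>\alpha_0$, $\rho\in(1,2)$, and $\eta>0$. Put $\beta=\alpha\sqrt\rho+2\eta$, and let $A_n$ be the event that $|S_k-c_k|>\beta b_k$ for some $k\in[n,\rho n]$. Let $Z_i=\tau_{b_n}(Y_i)-\E\tau_{b_n}(Y)$, so that $\E|Z_i|^p\le2^pb_n^ph_n$.

Outside an event of probability $2nh_n$, none of the $Y_i$ with $i\le\rho n$ is changed by clipping at $b_n$. For $k\in[n,\rho n]$ we then have
\[
\Big|S_k-c_k-\sum_{i\le k}Z_i\Big|=k\,|\E\tau_{b_k}(Y)-\E\tau_{b_n}(Y)|\le2nh_nb_k\le\eta b_k ,
\]
provided $n$ exceeds a threshold that does not depend on $P$. In that case $A_n$ implies $\max_{k\le\rho n}|\sum_{i\le k}Z_i|>(\alpha\sqrt\rho+\eta)b_n$. By \eqref{eq:sakh}, Markov's inequality, and the reflection principle,
\[
P(A_n)\le Cnh_n+2\exp\Big(-\frac{\alpha^2b_n^2}{2nv_n}\Big).
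\]
A crossing at time $k$ makes $A_n$ occur for all $n\in[k/\rho,k]$, and the sum of $1/n$ over these $n$ is at least $1-1/\rho$. Hence, for large $m$,
\[
\pi_m(\beta;c)\le\frac{\rho}{\rho-1}\sum_{n\ge m/2}\frac{P(A_n)}n\le C\sum_{n\ge m/2}h_n+C\,G_{\lceil m/2\rceil}(\alpha).
\]
The right side vanishes uniformly, so $\Lambda(c)\le\beta$. Let $\eta\downarrow0$, $\rho\downarrow1$, and $\alpha\downarrow\alpha_0$.

\paragraph{Part (ii): $\alpha_0\le\Lambda(d)$.} Keep the same $p$. Let $\Lambda(d)<\alpha<\infty$ and $\eta\in(0,1)$, and put
\[
\beta^2=\frac{1+\eta}{1-\eta}(\alpha+\alpha\eta+\eta)^2,\qquad e_n=\exp\Big(-\frac{\beta^2b_n^2}{2nv_n}\Big).
\]
For each $P$, let $n_j$ maximize $e_n$ over $2^j\le n<2^{j+1}$. Then $G_{2^l}(\beta)\le\sum_{j\ge l}e_{n_j}$. By \eqref{eq:growth} there is an integer $r$, not depending on $P$, with $n_{j-r}\le\eta n_j$ and $b_{n_{j-r}}\le\eta b_{n_j}$ for all $j\ge r$. Put
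\[
D_j=(S_{n_j}-d_{n_j})-(S_{n_{j-r}}-d_{n_{j-r}}),\qquad p_j=P\big(|D_j|>\alpha(1+\eta)b_{n_j}\big).
\]
The $D_j$ are independent within each residue class modulo $r$. If there is no crossing at level $\alpha$ from time $2^l$ on, then $|D_j|\le\alpha(1+\eta)b_{n_j}$ for all $j\ge l+r$. Thus
\begin{equation}\label{eq:sump}
\sum_{j\ge l+r}p_j\le-r\log\big(1-\pi_{2^l}(\alpha;d)\big).
\end{equation}
Clip the $Y_i$ in $D_j$ at $b_{n_j}$ and apply \eqref{eq:sakh}. Outside an event of probability $Cn_jh_{n_j}$, the variable $D_j$ is within $\eta b_{n_j}$ of a Gaussian variable of variance at least $(1-\eta)n_jv_{n_j}$. For any real $a$ and any $x\ge0$, we have $P(|a+W_1|>x)\ge P(W_1>x)\ge C^{-1}e^{-(1+\eta)x^2/2}$. It follows that
\[
e_{n_j}\le Cp_j+Cn_jh_{n_j}\le Cp_j+C\sum_{2^{j-1}<n\le2^j}h_n .
\]
By \eqref{eq:sump} and Lemma~\ref{lem:h}, $\supP G_m(\beta)\to0$, so $\alpha_0\le\beta$. Let $\eta\downarrow0$ and $\alpha\downarrow\Lambda(d)$.

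\paragraph{Part (iii).} Use Lemma~\ref{lem:h} with $p=2$. Since $v_n\le b_n^2h_n$ and $e^{-x}\le1/x$, we get $G_m(\alpha)\le2\alpha^{-2}\sum_{n\ge m}h_n$ for every $\alpha>0$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:lil}]
Condition \eqref{eq:growth} holds with $\gamma=1/2$. Also $v_n=\frac12\E(\tau_{b_n}(Y)-\tau_{b_n}(Y'))^2$ for an independent copy $Y'$, so $v_n$ increases to $\Var X\in[0,\infty]$.

(i) Denote the right side by $\lambda^2$. If $\alpha>\lambda$, there is $\theta>1$ such that the $n$th term of $G_m(\alpha)$ is at most $n^{-1}(\log n)^{-\theta}$ for all large $n$ and all $P$. So $\alpha_0\le\lambda$.

If $\alpha<\lambda$, there are $\theta<1$ and arbitrarily large $n$ for which some $P$ has $\alpha^2\ell_n/(2v_n)\le\theta\LL n$. Choose $\eps>0$ with $\theta'=\theta(1+\eps)^r<1$. For $n\le k\le n^{1+\eps}$ we have $v_k\ge v_n$ and $\ell_k\le(1+\eps)^r\ell_n$. Hence $G_n(\alpha)\ge\eps(\log n)^{1-\theta'}$ for this $P$, and $\alpha_0\ge\lambda$.

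(ii) Here $\lambda=\bar\sigma$. If $\bar\sigma<\infty$, then $\E Y^2\le2\bar\sigma^2$. Since $N(y)=o(y^2)$, condition \eqref{eq:U} holds. Moreover $|c_n-n\E X|\le n\E Y^2/b_n$, so $c_n$ and $n\E X$ are equivalent. If $\bar\sigma=\infty$, then either \eqref{eq:U} fails or $\alpha_0=\infty$. In all cases Theorem~\ref{thm:iid} gives the claim.
\end{proof}

\subsection{Proof details for Theorem~\ref*{thm:worst}}\label{sec:pf3}

Put $b_k=k^{1/q}g(k)$, $n_j=2^jm$, $u_j=g(n_j)$, $t_j=b_{n_j}$, and $u=g(m)$. Since $Q\to0$, we have $u\to\infty$. Constants and $o(1)$ terms below do not depend on $P$, $m$, $g$, or $j$. For $q=2$, write $Q=u^{-2}+J$. As $f$ decreases on $[1,\infty)$,
\begin{equation}\label{eq:riemann}
\log2\sum_{j\ge1}f(u_j)\le J\le\log2\sum_{j\ge0}f(u_j),
\end{equation}
and the two sides differ by $f(u)\log2=o(u^{-2})$.

\subsubsection{The upper bound}

Fix $P\in\Mc_q$ and $\delta\in(0,1)$, and let $\eta=\delta/44$.

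\paragraph{One dominant summand.} Since $b_{i\vee m}\ge i^{1/q}u$,
\begin{equation}\label{eq:one}
P\big(|X_i|>(1-\delta)b_{i\vee m}\text{ for some }i\big)\le\sum_{i\ge1}P\big(|X|^q>(1-\delta)^qu^qi\big)\le(1-\delta)^{-q}u^{-q}.
\end{equation}
Outside this event, a crossing implies one of the events
\[
A_j=\Big\{|S_k|\ge b_k\text{ and }\max_{i\le k}|X_i|\le(1-\delta)b_k\text{ for some }k\in[n_j,2n_j)\Big\}.
\]

\paragraph{Two large summands.} Let $B_j$ be the event that at least two of $|X_1|,\dots,|X_{2n_j}|$ exceed $\eta t_j$. Then
\begin{equation}\label{eq:two}
\sum_jP(B_j)\le\Big(\sum_j2n_jP(|X|^q>\eta^qu^qn_j)\Big)^2\le Cu^{-2q}.
\end{equation}

\paragraph{The truncated walk.} For fixed $j$, let $\xi_i=X_i\1\{|X_i|\le\eta t_j\}$ and
\[
p_j=P\Big(\max_{k\le2n_j}|\xi_1+\dots+\xi_k|\ge\delta t_j\Big),\qquad w_j=n_j\E[1\wedge(X/t_j)^2]\le u_j^{-q}.
\]
We have $|\E\xi_1|\le(\eta t_j)^{1-q}$, using $\E X=0$ when $q\ge1$. So $2n_j|\E\xi_1|\le\delta t_j/2$ for large $u$. Apply \eqref{eq:bennett} to the centered $\xi_i$ with $a=2\eta t_j$, $s=\delta t_j/2$, and $V=2w_jt_j^2$. Since $s/a=11$, we get
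\begin{equation}\label{eq:pj}
p_j\le Cw_j^{11}.
\end{equation}

\paragraph{The case $q<2$.} On $A_j\setminus B_j$, truncation removes at most one of the first $k$ summands, and its modulus is at most $(1-\delta)b_k$. Thus $P(A_j\setminus B_j)\le p_j$. Summing two geometric series gives $\sum_jn_j(1\wedge y^2n_j^{-2/q})\le C|y|^q$ for all $y$. With $y=X/u$, this yields $\sum_jw_j\le Cu^{-q}$. By \eqref{eq:one}--\eqref{eq:pj}, the crossing probability is at most $(1-\delta)^{-q}u^{-q}+Cu^{-2q}$. As $\delta$ is arbitrary, this proves the upper bound.

\paragraph{The case $q=2$.} Now $p_j\le Cu_j^{-22}$. Introduce a second, lower level and a measure of the variance near it:
\[
a_j=\sqrt{n_j}\,u_j^{-9},\qquad\omega_j=\E\Big[X^2\min\Big\{\frac{|X|}{a_j},\frac{a_j}{|X|}\Big\}\Big].
\]
Directly from the definition,
\begin{equation}\label{eq:omega}
\begin{gathered}
n_jP(|X|>a_j)\le u_j^{18}\omega_j,\qquad\sqrt{n_j}\,\E[|X|\1\{|X|>a_j\}]\le u_j^9\omega_j,\\
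n_j^{-1/2}\,\E[|X|^3\1\{|X|\le a_j\}]\le u_j^{-9}\omega_j .
\end{gathered}
\end{equation}
Group the indices $j$ according to the $l\ge0$ with $2^lu\le u_j<2^{l+1}u$. Within a group, $a_j$ agrees up to a factor $2^9$ with a geometric sequence of ratio $\sqrt2$. The sum of $\omega_j$ over the group is therefore at most $C\,\E X^2\le C$. Consequently
\begin{equation}\label{eq:sumomega}
\sum_ju_j^{-3}\omega_j\le Cu^{-3}.
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
P(A_j\setminus B_j)\le\Gamma_2(u_j-3u_j^{-2})+Cu_j^{-3}\omega_j .
\end{equation}
On $A_j\setminus B_j$, take a time $k$ as in the definition of $A_j$ and an index $i\le k$ that maximizes $|X_i|$.

First consider the part of the event where $|X_i|>a_j$. All the other summands $X_l$, $l\le k$, equal $\xi_l$, and their sum has modulus at least $\delta t_j$. A union bound over $i$, independence, and \eqref{eq:omega} bound the probability of this part by
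\[
2n_jP(|X|>a_j)\,p_j\le Cu_j^{-4}\omega_j .
\]

On the remaining part, $S_k=\sum_{l\le k}X_l\1\{|X_l|\le a_j\}$ and $|S_k|\ge u_j\sqrt k$. Since $a_j\le\eta t_j$ for large $u$, this part has probability at most $p_j$. If $\omega_j>u_j^{-11}$, then $p_j\le Cu_j^{-11}\omega_j$, which suffices.

So assume $\omega_j\le u_j^{-11}$. By $\E X=0$ and \eqref{eq:omega}, the walk truncated at $a_j$ has mean at most $2\sqrt{n_j}u_j^{-2}$ in modulus up to time $2n_j$. Apply \eqref{eq:sakh} with $p=3$ to its centered version, whose steps have variance $v\le1$. By \eqref{eq:omega}, the coupling error exceeds $\sqrt{n_j}u_j^{-2}$ with probability at most $Cu_j^{6}u_j^{-9}\omega_j$. Otherwise a crossing forces $|W_k|\ge(u_j-3u_j^{-2})\sqrt k$ for some $k\in[n_j,2n_j]$. This proves \eqref{eq:claim}.

By \eqref{eq:pick}, $\Gamma_2(u_j-3u_j^{-2})=(1+o(1))f(u_j)\log2$. Sum \eqref{eq:claim} over $j$ using \eqref{eq:riemann} and \eqref{eq:sumomega}, and add \eqref{eq:one} and \eqref{eq:two}. The crossing probability is at most
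\[
(1-\delta)^{-2}u^{-2}+(1+o(1))J+o(u^{-2}).
\]
Since $\delta$ is arbitrary, the upper bound follows.

\subsubsection{The lower bound}

Let $X$ have the three-point law of the theorem, which belongs to $\Mc_q$. With probability at least $u^{-q}(1-u^{-q})$, exactly one of $X_1,\dots,X_m$ is nonzero, and then $|S_m|=b_m$. This settles the case $q<2$.

Let $q=2$. On a disjoint event of probability at least $1-u^{-2}$, all of $X_1,\dots,X_m$ vanish. Restarting the walk at time $m$, we see that it suffices to prove
\begin{equation}\label{eq:goal}
P(|S_l|\ge b_{l+m}\text{ for some }l\ge1)\ge(1-o(1))J-o(u^{-2}).
\end{equation}
Put $x_j=u_{j+1}$ and $\mathcal G=\{j\ge0:2^j\ge x_j^{40}\}$. For $j\notin\mathcal G$ we have $x_j\ge u\vee2^{j/40}$, and $\sum_jf(u\vee2^{j/40})=o(u^{-2})$. So \eqref{eq:riemann} gives
\begin{equation}\label{eq:good}
\log2\sum_{j\in\mathcal G}f(x_j)=J-o(u^{-2}).
\end{equation}

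Here $\E X^2=1$ and $\E|X|^3=u\sqrt m\ge1$. Apply \eqref{eq:sakh} with $p=3$ independently on the index blocks $(0,n_0],(n_0,n_1],\dots$, and concatenate to obtain one Brownian motion $W$. The largest oscillation of $W$ over $2n_j$ unit intervals has third moment at most $Cn_j$. Minkowski's inequality therefore shows that
\[
\Delta_j=\sup_{t\le2n_j}|S_{\lfloor t\rfloor}-W_t|\qquad\text{satisfies}\qquad\E\Delta_j^3\le Cn_ju\sqrt m .
\]
For $j\in\mathcal G$ we have $2^{-j/4}\le x_j^{-10}$, so
\begin{equation}\label{eq:coupling}
P(\Delta_j>\sqrt{n_j}\,x_j^{-2})\le Cx_j^6u\,2^{-j/2}\le Cu^{-3}2^{-j/4}.
\end{equation}

Fix $\theta\in(1,2)$, and define $F_j$ as in Lemma~\ref{lem:bm} with $y_j=x_j+2x_j^{-2}$. For large $u$, these levels are nondecreasing. Suppose that $j\in\mathcal G$, that $F_j$ occurs at time $t$, and that $\Delta_j\le\sqrt{n_j}x_j^{-2}$. Let $l=\lfloor t\rfloor$. Since $m/n_j=2^{-j}\le x_j^{-40}$, for large $u$ we have $l+m\le2n_j$ and $\sqrt{l+m}\le(1+x_j^{-3})\sqrt t$. Hence
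\[
|S_l|\ge(x_j+x_j^{-2})\sqrt t\ge x_j\sqrt{l+m}\ge b_{l+m}.
\]
Also $f(y_j)=(1+o(1))f(x_j)$ and $\sum_{j\in\mathcal G}f(y_j)\le J/\log2\to0$. By Lemma~\ref{lem:bm}, \eqref{eq:good}, and \eqref{eq:coupling}, the left side of \eqref{eq:goal} is at least
\[
(1-o(1))\frac{\log\theta}{\log2}\,J-o(u^{-2}).
\]
Since $\theta<2$ is arbitrary, this proves \eqref{eq:goal} and the theorem. \qed

\section{Summary \& discussion}

Theorem~\ref{thm:general} settles Wald's question for independent real summands under any nondecreasing, diverging normalization and any centering. In the i.i.d.\ case with polynomial growth, Theorem~\ref{thm:iid} reduces the answer to one uniform integrability condition and one Gaussian series, and gives the best constant. At the iterated logarithm scale, bounded variance is necessary and sufficient. Theorem~\ref{thm:worst} gives the exact first-order cost of uniformity over a moment class.

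One point is not resolved exactly. Without identical distributions, or without \eqref{eq:growth}, Theorem~\ref{thm:general} decides whether $\Lambda(\mu)$ is zero, finite, or infinite, but it locates a positive finite value only within an interval whose endpoints have ratio $36$. Remark~\ref{rem:example} shows that an exact formula in that generality must involve more than truncated variances.

\end{document}
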